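\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\est}{\widetilde{\operatorname{dist}}}
\newcommand{\Ot}{\tilde O}
\newcommand{\Oh}{\widehat O}
\newcommand{\dq}{\textsf{dist-query}}
\newcommand{\pq}{\textsf{path-query}}
\newcommand{\Cover}{\textsc{Cover}}

\title{Simple Deterministic Algorithms for Decremental Shortest Paths\\
via Repeated Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decremental single-source shortest paths (SSSP) problem asks for a data
structure that reports approximate distances and paths from a fixed vertex of
an undirected $n$-vertex graph whose edges are being deleted. In the all-pairs
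version (APSP), a query may name any two vertices.

Chuzhoy and Saranurak [SODA'21] gave deterministic algorithms for both
problems. Their proofs rest on the layered core decomposition, and through it
on expander decomposition, expander pruning and the cut-matching game. We give
short proofs of both theorems that do not use expanders. The only results
taken without proof are three classical data structures: dynamic minimum
spanning forests, dynamic trees and Even--Shiloach trees.

For weighted SSSP with lengths in $[1,L]$, we obtain a
$(1+\eps)$-approximation in total update time $\Ot(n^2\log L/\eps^2)$, and
report a path $P$ in time $O(|P|\log n)$. For unweighted APSP, we obtain
stretch $6$ and additive error $O(\log^2 n)$ in total update time
$\Ot(n^{2.5})$. Thus every $n^{o(1)}$ factor in the two original theorems
becomes polylogarithmic.

Both proofs halve the vertex set repeatedly and follow the denser half. For
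SSSP, this rebuilds a cover of the high-degree vertices by stars so quickly
that the cover does not have to withstand deletions.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with $n$ vertices and $m$ edges, from
which an adversary deletes edges one at a time. A data structure for
decremental SSSP has a fixed source $s$. Given a vertex $v$, it must estimate
the current distance from $s$ to $v$ (a \emph{distance query}), or produce a
nearly shortest path between them (a \emph{path query}). For decremental APSP,
both endpoints are part of the query. We want a small \emph{total update
time}, and we want a path $P$ to be reported in time close to its number of
edges $|P|$.

Deterministic algorithms are of special interest because they remain correct
when the deletions depend on earlier answers, as they do in applications to
flow problems. Chuzhoy and Saranurak \cite{CS21} proved one theorem of this
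kind for SSSP and one for APSP. We give simple proofs of both, with somewhat
better bounds. Below, $\Ot$ suppresses factors polylogarithmic in $n$, and
$\Oh$ suppresses factors $n^{o(1)}$. Edge lengths are scaled to lie in
$[1,L]$, where $L\ge2$.

\paragraph{SSSP.}
The algorithm of Even and Shiloach \cite{ES81} takes total time $O(mn)$ on
unweighted graphs. Bernstein and Chechik \cite{BC16} obtained a deterministic
$(1+\eps)$-approximation in time $\Ot(n^2)$ for constant $\eps$, and Bernstein
\cite{Ber17} extended it to weighted graphs. These two algorithms are simple,
but they answer only distance queries. Chuzhoy and Khanna \cite{CK19} added
path queries, using randomization and allowing only vertex deletions. Chuzhoy
and Saranurak \cite{CS21} removed both restrictions. Their total update time is
$\Oh(n^2\log L/\eps^2)$, a distance query takes time $O(\log\log(nL))$, and a
path query takes time $\Oh(|P|\log\log L)$. Our main result contains their
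theorem.

\begin{theorem}[Weighted SSSP]\label{thm:sssp}
Let $G$ be a simple undirected $n$-vertex graph with edge lengths in $[1,L]$
that undergoes edge deletions, let $s\in V$, and let $\eps\in(1/n,1)$. A
deterministic algorithm with total update time $\Ot(n^2\log L/\eps^2)$
explicitly maintains, for all $v\in V$, estimates
\[
\dist(s,v)\le\est(s,v)\le(1+\eps)\dist(s,v).
\]
It answers two kinds of queries:
\begin{itemize}
\item $\dq(s,v)$ returns $\est(s,v)$ in time $O(1)$;
\item $\pq(s,v)$ detects in time $O(1)$ whether $v$ is reachable from $s$, and
if so returns a simple $s$-$v$ path $P$ of length at most $\est(s,v)$ in time
$O(|P|\log n)$.
\end{itemize}
\end{theorem}

Later work has concentrated on sparse graphs. Bernstein, Probst Gutenberg and
Saranurak \cite{BGS21} reached almost-linear total update time for
$\eps\ge1/\operatorname{polylog}n$, using expander tools and a hierarchy of
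emulators. Kyng, Meierhans and Probst Gutenberg \cite{KMG24} simplified that
algorithm by means of dynamic vertex sparsifiers. Recently, Cui, Li, Miao and
Wang \cite{CLMW26} obtained time $\Oh(m\log L/\eps)$ even in directed graphs,
from an interior point method and a dynamic minimum-ratio cut structure; their
decremental algorithm does not report paths. These algorithms are faster than
ours on sparse graphs, but need far more machinery. We know of no earlier
deterministic path-reporting algorithm whose total update time is within a
polylogarithmic factor of $n^2$.

\paragraph{APSP.}
In unweighted graphs, Henzinger, Krinninger and Nanongkai \cite{HKN16}
maintain $(1+\eps)$-approximate distances deterministically in total time
$\Ot(mn/\eps)$, and Probst Gutenberg and Wulff-Nilsen \cite{GW20} simplified
their algorithm. Chuzhoy and Saranurak \cite{CS21} showed that, for
$1\le k\le o(\log^{1/8}n)$, total time $\Oh(n^{2.5+2/k})$ suffices for stretch
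$3\cdot2^k$ with additive error $\exp(O(k\log^{3/4}n))$. Their query times are
$O(\log n\log\log n)$ and $\Oh(|P|)$. The next theorem implies this for all
$k$ at once.

\begin{theorem}[Unweighted APSP]\label{thm:apsp}
Let $G$ be a simple unweighted undirected $n$-vertex graph that undergoes edge
deletions. A deterministic algorithm with total update time $\Ot(n^{2.5})$
answers two kinds of queries:
\begin{itemize}
\item $\dq(u,v)$ returns, in time $O(\log n)$, an estimate
$\dist(u,v)\le\est(u,v)\le6\dist(u,v)+O(\log^2n)$;
\item $\pq(u,v)$ detects in time $O(\log n)$ whether $u$ and $v$ are
connected, and if so returns a simple $u$-$v$ path $P$ with $|P|\le\est(u,v)$
in time $O(|P|\log n+\log^3n)$.
\end{itemize}
\end{theorem}

Faster deterministic algorithms with larger stretch are now known. For total
time roughly $m^{1+\delta}$, Chuzhoy \cite{Chu21} obtains polylogarithmic
stretch, and Haeupler, Long and Saranurak \cite{HLS24} obtain stretch
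$2^{\operatorname{poly}(1/\delta)}$. Both rely on expander techniques.

\paragraph{Technical Highlights.}
The algorithms of \cite{BC16,Ber17} treat the edges at high-degree vertices as
essentially free. This changes distances little, because a connected graph of
minimum degree $\tau$ has diameter $O(n/\tau)$. The difficulty is to exhibit a
path that short. The layered core decomposition of \cite{CK19,CS21} does so by
covering the high-degree vertices with a few expanders, each of which survives
many deletions. In \cite{CS21}, a minimum spanning forest then links the
expanders together.

We keep the forest and replace the expanders by stars. A single deletion
detaches a leaf from its star, but this is harmless if stars are cheap to
rebuild. Our main observation is that they are. Given a set $R$ of vertices of
degree at least $\tau$, some vertex is adjacent to a $\tau/n$ fraction of $R$,
and a binary search finds one in time $O(|R|\log n)$ \emph{without scanning
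the edges of $R$}. A deletion at a vertex of degree $k$ then costs $\Ot(n/k)$
amortized time, and these costs sum to $\Ot(n)$ per vertex. The rest of the
SSSP algorithm is a streamlined version of \cite{Ber17}, which we prove in
full.

For APSP we do need long-lived sets of small diameter, to serve as sources. We
build them for each half of the vertex set recursively, and merge the two
collections by a majority argument. A merge increases the diameter only by an
additive $O(\log n)$.

Neither proof uses the layered core decomposition, and we do not reprove the
guarantees of that data structure.

\paragraph{Organization.}
Section~\ref{sec:prelim} states the classical tools.
Section~\ref{sec:stars} maintains the stars, and Section~\ref{sec:sssp}
completes the proof of Theorem~\ref{thm:sssp}. Section~\ref{sec:apsp} proves
Theorem~\ref{thm:apsp}.

\section{Preliminaries}\label{sec:prelim}

The neighborhood $N(v)$, the degree $\deg(v)=|N(v)|$ and all distances refer
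to the current graph. We write $\ell(e)$ for the length of an edge $e$. Paths
are simple, while walks may repeat vertices. Logarithms are to base $2$. Total
update times include initialization, and query times are worst-case. After
adding isolated vertices, we may assume that $V=\{1,\dots,n\}$, where
$n\ge128$ is a power of $2$.

\paragraph{Blocks.}
The set $V$ is a \emph{block}, and the lower and upper halves of every block
with at least two vertices are blocks. There are $2n-1$ blocks, and each vertex
lies in $1+\log n$ of them.

\paragraph{Minimum Spanning Forests.}
We use the algorithm of Holm, de Lichtenberg and Thorup, and store its forest
in the dynamic trees of Sleator and Tarjan.

\begin{theorem}[\cite{HLT01,ST83}]\label{thm:msf}
Let $H$ be an initially edgeless graph on $O(n)$ vertices that undergoes
insertions and deletions of edges with costs. A minimum spanning forest $F$ of
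$H$ can be maintained deterministically in amortized time $O(\log^4n)$ per
update. Given $u\ne v$, one can decide in worst-case time $O(\log n)$ whether
they are connected, and if so find the first edge of the $u$-$v$ path in $F$.
\end{theorem}

\begin{observation}\label{obs:zero}
Suppose that all costs are $0$ or $1$. If $H$ contains a $u$-$v$ path of cost
$0$, then the $u$-$v$ path in $F$ has cost $0$.
\end{observation}

\begin{proof}
Otherwise, remove from $F$ an edge of cost $1$ on the latter path. Some edge of
the former path reconnects the two resulting trees, giving a cheaper forest.
\end{proof}

\paragraph{Even--Shiloach Trees.}
The following structure, called an \emph{ES-tree of depth $D$ rooted at $S$},
is needed only for APSP. It is the algorithm of \cite{ES81}, run from an extra
vertex adjacent to all of $S$.

\begin{theorem}[\cite{ES81}]\label{thm:es}
Consider an unweighted graph with $n'$ vertices and $m'$ edges that undergoes
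edge deletions, and a vertex set $S$ that undergoes removals. In total time
$O((m'+n')D)$, one can deterministically maintain all distances $\dist(S,v)$
that are at most $D$, together with parent pointers that realize them.
\end{theorem}

\section{Star Covers}\label{sec:stars}

The following theorem takes the place of the layered core decomposition in the
SSSP algorithm.

\begin{theorem}[Star Cover]\label{thm:stars}
Let $G$ be an unweighted $n$-vertex graph that undergoes edge deletions. A
deterministic algorithm with total update time $O(n^2\log^3n)$ explicitly
maintains a \emph{center} $c(v)\in N(v)$ for every non-isolated vertex $v$,
such that for every $\tau\in\{1,2,4,\dots\}$,
\[
\bigl|\{c(v):\deg(v)\ge\tau\}\bigr|\le\frac{4n\log^2n}{\tau}.
\]
\end{theorem}

\paragraph{Comparison with Earlier Work.}
The centers form a hitting set for the large neighborhoods. Van den Brand,
Forster and Nazari \cite{BFN22} also maintain such a set deterministically,
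with the aim of changing it slowly; our concern is the update time. We combine
three standard ideas: the greedy hitting set algorithm \cite{Joh74}, the method
of conditional expectations \cite{ES73}, and the rebuilding schedule of Bentley
and Saxe \cite{BS80}. The usual greedy algorithm reads about $\tau$ edges for
each vertex that it covers, which would cost $n\tau^2$ over $n\tau$ deletions.
Ours spends $\Ot(n/\tau)$ time per vertex.

\subsection{Covering a Given Set}

For every vertex $v$ and block $X$, we store the number $|N(v)\cap X|$. These
counters take time $O(n^2)$ to initialize and $O(\log n)$ per deletion to
update.

\begin{lemma}\label{lem:popular}
Given a nonempty set $R$ of vertices of degree at least $\sigma$, we can find
in time $O(|R|\log n)$ a vertex that lies in $N(v)$ for at least $|R|\sigma/n$
vertices $v\in R$.
\end{lemma}

\begin{proof}
For a block $X$, the counters give $\mu(X)=\sum_{v\in R}|N(v)\cap X|$ in time
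$O(|R|)$. Start at $X=V$, where $\mu(V)\ge|R|\sigma$, and repeatedly move to
the half with the larger value of $\mu$. After $\log n$ steps we reach a block
$\{x\}$ with $\mu(\{x\})\ge|R|\sigma/n$.
\end{proof}

\begin{lemma}\label{lem:cover}
There is a procedure $\Cover(R)$ that, given a set $R$ of non-isolated
vertices, assigns a center $c(v)\in N(v)$ to each $v\in R$ in time
$O\bigl(\sum_{v\in R}n\log n/\deg(v)\bigr)$. For every
$\tau\in\{1,2,4,\dots\}$, the vertices of $R$ of degree at least $\tau$ receive
at most $2n\log n/\tau$ distinct centers.
\end{lemma}

\begin{proof}
For each power of two $\sigma$, we treat the set $R_\sigma$ of vertices of $R$
with degree in $[\sigma,2\sigma)$ separately. In each round, apply
Lemma~\ref{lem:popular} to the vertices of $R_\sigma$ that are still
unassigned. Make the resulting vertex $x$ the center of every such $v$ with
$x\in N(v)$.

After $j$ rounds, at most $|R_\sigma|(1-\sigma/n)^j$ vertices are unassigned.
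So there are at most $(n/\sigma)\log n$ rounds, and their running times sum to
$O(|R_\sigma|(n/\sigma)\log n)$. Each round uses one center, and summing over
$\sigma\ge\tau$ gives the bound on the number of centers.
\end{proof}

\subsection{Handling Deletions: Proof of Theorem~\ref{thm:stars}}

We keep a growing list of vertices. At the start we append the $n$ vertices one
at a time. When an edge $uv$ is deleted, we first remove $u$ from $N(v)$ and
append $v$, and then remove $v$ from $N(u)$ and append $u$. (The two lemmas do
not use the symmetry of adjacency, so they apply between these steps too.) The
list has at most $n+2m\le n^2$ entries. The algorithm is a single rule:

\begin{quote}
After appending the $t$-th entry, let $2^j$ be the largest power of $2$ that
divides $t$. Run \Cover\ on the non-isolated vertices among the last $2^j$
entries.
\end{quote}

\paragraph{Correctness.}
The binary expansion of the current length $t$ splits the list into at most
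$2\log n$ consecutive pieces, whose lengths are decreasing powers of $2$. Each
piece was passed to \Cover\ when its last entry was appended, and all later
calls involved only later entries.

Hence, for a non-isolated vertex $v$, the current value of $c(v)$ was set by
the call on the piece containing the latest entry of $v$. The set $N(v)$ has
not changed since that entry was appended. So $c(v)\in N(v)$ still holds, and
$v$ has the degree that it had during the call. By Lemma~\ref{lem:cover}, the
vertices of degree at least $\tau$ have at most $2\log n\cdot2n\log n/\tau$
distinct centers.

\paragraph{Total Update Time.}
Each entry takes part in at most one call of each length $2^j$, and so in
$O(\log n)$ calls. Reading the entries therefore costs $O(n^2\log n)$ in all.
Charge the term $n\log n/\deg(v)$ of a call to the latest entry of $v$, which
takes part in that call. An entry appended when its vertex had degree $k\ge1$
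is charged $O(n\log^2n/k)$ in total. Each vertex has at most one entry for each
$k$, so the total time is
\[
O\Bigl(n\sum_{k=1}^{n}\frac{n\log^2n}{k}\Bigr)=O(n^2\log^3n).
\]
This proves Theorem~\ref{thm:stars}.

\section{SSSP}\label{sec:sssp}

We derive Theorem~\ref{thm:sssp} from a statement about one distance scale.
Let $\beta=32n\log^3n$.

\begin{theorem}\label{thm:scale}
Let $G$ have positive integer edge lengths and undergo edge deletions. Let
$s\in V$, let $0<\eta\le1/4$, and let $D\le n^{O(1)}$ be a positive integer. A
deterministic algorithm with total update time $\Ot(n^2+nD/\eta)$ maintains
nondecreasing labels $d(v)\in\{0,\dots,D\}$ such that, for every $v$:
\begin{itemize}
\item[(a)] $d(v)\le(1+\eta)\dist(s,v)$;
\item[(b)] if $d(v)<D$, then an $s$-$v$ path $P$ of length at most
$d(v)/(1-\eta)+\beta$ can be reported in time $O(|P|\log n)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sssp} from Theorem~\ref{thm:scale}]
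We use standard rounding. Set $\eta=\eps/4$, $D=\lceil4(\beta+2n)/\eta\rceil$
and $J=\lceil\log(3DL)\rceil$. For $0\le j\le J$, let $\delta_j=2^j/(3D)$, and
maintain the labels $d_j$ of Theorem~\ref{thm:scale} for the lengths
$\lceil\ell(e)/\delta_j\rceil$. This takes total time $\Ot(n^2\log L/\eps^2)$.
With $\dist$ denoting the original distance, (a) gives
\begin{equation}\label{eq:round}
d_j(v)\le(1+\eta)\bigl(\dist(s,v)/\delta_j+n\bigr).
\end{equation}

Let $\est(s,s)=0$. For $v\ne s$, maintain the least index $j$ with $d_j(v)<D$.
This index only increases, so it is maintained within the same time bound. If
$v$ is reachable, then $d_J(v)<D$, because all lengths at scale $J$ equal $1$.
If $v$ is unreachable, then no such index exists by (b), and we set
$\est(s,v)=\infty$. For reachable $v$, we set
\[
\est(s,v)=\delta_j\bigl(d_j(v)/(1-\eta)+\beta\bigr),
\]
and we answer path queries at scale $j$. The returned path has original length
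at most $\est(s,v)$; in particular, $\dist(s,v)\le\est(s,v)$.

At scale $0$ every edge has length at least $3D>D/(1-\eta)+\beta$, so $j\ge1$
by (b). Applying \eqref{eq:round} to $d_{j-1}(v)=D$ gives
$D\le2.5\dist(s,v)/\delta_j+D/4$. Thus $\delta_j\le4\dist(s,v)/D$, and so
$(\beta+2n)\delta_j\le\eta\dist(s,v)$. Since
$(1+\eta)/(1-\eta)\le1+3\eta\le2$, a second use of \eqref{eq:round} yields
\[
\est(s,v)\le(1+3\eta)\dist(s,v)+(\beta+2n)\delta_j\le(1+\eps)\dist(s,v).
\qedhere
\]
\end{proof}

The rest of this section proves Theorem~\ref{thm:scale}. Two of its ideas are
due to Bernstein \cite{Ber17}: degree thresholds grow with the edge length, and
long edges are inspected less often. Forcing a cover into a minimum spanning
forest is the idea of \cite{CS21}.

\paragraph{Heavy Edges and Stars.}
The algorithm ignores edges longer than $D$. Every other edge $e$ belongs to
the \emph{class} $i$ for which $2^i\le\ell(e)<2^{i+1}$, so there are
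$O(\log n)$ classes. A vertex is \emph{$i$-heavy} if at least $2^i$ edges of
class $i$ are incident to it. An edge of class $i$ is \emph{heavy} if it has an
$i$-heavy endpoint, and \emph{light} otherwise. A light edge never becomes
heavy.

For each $i$, we apply Theorem~\ref{thm:stars} to the unweighted graph formed
by the edges of class $i$, obtaining centers $c_i(v)$. If $v$ is $i$-heavy, we
call $c_i(v)$ an \emph{$i$-center}, and the edge from $v$ to $c_i(v)$ a
\emph{star edge}. Star edges are heavy, and at any time there are at most
$4n\log^2n/2^i$ $i$-centers.

\paragraph{The Algorithm.}
Each edge $e=xy$ gives two arcs, $(x,y)$ and $(y,x)$, which may be
\emph{marked}. To \emph{refresh} $e$ means to reset both marks, so that $(x,y)$
is marked exactly when $d(y)-d(x)\ge\ell(e)$, and likewise for $(y,x)$. Each
vertex keeps a list of the marked arcs that enter it. Initially all labels are
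$0$ and no arc is marked.

We maintain a graph $H$ on $V\cup\{\rho\}$, where $\rho$ is a new vertex. It
contains the heavy edges, the edge $\rho s$, and an edge $\rho y$ for every
vertex $y$ entered by a marked arc. Star edges have cost $0$, and all other
edges of $H$ have cost $1$. Let $F$ be the minimum spanning forest of $H$
maintained by Theorem~\ref{thm:msf}.

At the start, and after each deletion, we bring the centers and $H$ up to date.
We then run the following loop, in which $g_i=\lceil\eta2^i\rceil$.

\begin{quote}
While $H$ has a component $C$ that avoids $\rho$ and whose labels are below $D$:
\begin{enumerate}
\item increase $d(v)$ by $1$ for all $v\in C$;
\item for every $v\in C$ and every class $i$ such that $v$ is not $i$-heavy and
$g_i$ divides $d(v)$, refresh all edges of class $i$ at $v$; update $H$
accordingly.
\end{enumerate}
\end{quote}

The two endpoints of a heavy edge have always been raised together. So they
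have equal labels, and neither arc of the edge has ever been marked. In
particular, all vertices of $C$ share one label.

\begin{lemma}\label{lem:marks}
Outside an iteration of the loop, the following holds for every edge $e=xy$ of
length at most $D$. If $(x,y)$ is marked, then $d(y)-d(x)\ge(1-\eta)\ell(e)$.
Otherwise, $d(y)-d(x)\le(1+\eta)\ell(e)-1$.
\end{lemma}

\begin{proof}
This is clear for heavy edges, so let $e$ be a light edge of class $i$.
Consider the latest moment at which $e$ was refreshed or became light, or the
initialization if there is no such moment. At that moment $d(y)-d(x)\ge\ell(e)$
if $(x,y)$ was marked, and $d(y)-d(x)\le\ell(e)-1$ if it was not.

Since then, the mark has not changed and neither endpoint has been $i$-heavy.
As $e$ was not refreshed again, neither label was raised to a multiple of
$g_i$. So each label grew by at most $g_i-1\le\eta\ell(e)$, and their
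difference changed by at most $\eta\ell(e)$.
\end{proof}

We raise $d(y)$ only when no marked arc enters $y$. By Lemma~\ref{lem:marks},
the inequality $d(y)\le d(x)+(1+\eta)\ell(xy)$ is therefore preserved for every
edge $xy$; for edges longer than $D$ it is trivial. Also $d(s)=0$, because $s$
is adjacent to $\rho$. Summing along a shortest $s$-$v$ path proves (a).

\paragraph{Responding to Path Queries.}
When the loop ends, every vertex with label below $D$ is connected to $\rho$ in
$F$. Given such a vertex $v$, follow the path of $F$ from $v$ towards $\rho$,
and stop at the last vertex $y$ before $\rho$. We call this part of the path a
\emph{segment}. It consists of heavy edges, so all its vertices have label
$d(v)$. If $y=s$, we are done. Otherwise some arc $(x,y)$ is marked, and
$d(x)<d(y)$ by Lemma~\ref{lem:marks}. We step to $x$ and continue from there in
the same way.

Successive segments have strictly decreasing labels. So the process reaches
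$s$ and traces a simple path $P$, in time $O(|P|\log n)$. By
Lemma~\ref{lem:marks}, the edges between segments have total length at most
$d(v)/(1-\eta)$. The next lemma completes the proof of (b).

\begin{lemma}\label{lem:heavy}
The heavy edges of $P$ have total length at most $\beta$.
\end{lemma}

\begin{proof}
Fix a class $i$. Every star edge of class $i$ is incident to an $i$-center, so
$P$ contains at most two such edges per $i$-center.

For every other heavy edge $e$ of class $i$ on $P$, choose an $i$-heavy
endpoint $z_e$, and charge $e$ to $c_i(z_e)$. Suppose that three edges
$e,e',e''$, in this order along $P$, are charged to the same $i$-center. Then
$z_e$ and $z_{e''}$ are joined by two star edges, so they have the same label
and lie on the same segment. The part of $P$ between them is thus a path of
$F$. It contains $e'$, which has cost $1$, contradicting
Observation~\ref{obs:zero}.

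So $P$ has at most four heavy edges of class $i$ per $i$-center. Their total
length is at most $4\cdot(4n\log^2n/2^i)\cdot2^{i+1}=32n\log^2n$. Only the
$\log n$ classes with $2^i<n$ can contain heavy edges.
\end{proof}

\paragraph{Total Update Time.}
The star covers take time $\Ot(n^2)$, which also bounds the number of changes
of centers. There are at most $nD$ label increments, and they pay for listing
each component $C$ by a traversal of $F$. For a fixed vertex $v$ and class $i$,
Step~2 applies at most $D/g_i$ times, and each time it refreshes fewer than
$2^i$ edges. This makes at most $D/\eta$ refreshes, and $\Ot(nD/\eta)$
refreshes over all $v$ and $i$.

When a vertex stops being $i$-heavy, we scan its edges of class $i$ once to
update their status in $H$. These scans cause $O(m)$ updates in all. Each
deletion, change of center and refresh causes $O(1)$ further updates to $H$,
where a change of cost is a deletion followed by an insertion. So $H$ undergoes
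$\Ot(n^2+nD/\eta)$ updates.

To find the components $C$, we keep a stack that initially holds $V$. Whenever
an edge is removed from $H$, we push its endpoints in $V$. If the top vertex
has label $D$ or is connected to $\rho$, we pop it; otherwise we take its
component as $C$. Every eligible component contains a vertex of the stack,
because both parts of a split component receive one. Each test costs
$O(\log n)$ and is followed by a pop or by a label increment. The total update
time is therefore $\Ot(n^2+nD/\eta)$, which completes the proofs of
Theorems~\ref{thm:scale} and~\ref{thm:sssp}.

\section{APSP}\label{sec:apsp}

Randomized algorithms such as \cite{AC13} run SSSP from $\Ot(\sqrt n)$ sampled
vertices, which dominate all vertices of degree at least $\sqrt n$. As in
\cite{CS21}, we replace the sampled vertices by shrinking sets of small
diameter. The next theorem supplies these sets.

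\begin{theorem}[Cores]\label{thm:cores}
Let $G$ be an unweighted $n$-vertex graph that undergoes edge deletions. A
deterministic algorithm with total update time $\Ot(n^{2.5})$ maintains vertex
sets, called \emph{cores}, such that:
\begin{itemize}
\item[(i)] $O(\sqrt n\log^2n)$ cores are ever created, and a core never gains
vertices after its creation;
\item[(ii)] every vertex of degree at least $\sqrt n$ has a neighbor in some
core;
\item[(iii)] given a core and two of its vertices, a walk in $G$ of length at
most $\gamma=O(\log^2n)$ between them can be reported in time $O(\log^2n)$.
\end{itemize}
\end{theorem}

We first deduce Theorem~\ref{thm:apsp}, and then prove
Theorem~\ref{thm:cores}.

\subsection{Proof of Theorem~\ref{thm:apsp}}

Near the cores we use Theorem~\ref{thm:sssp}. Far from them the graph is
sparse, and we use the ES-tree covers of \cite{HKN16,GW20}.

As observed in \cite{GW20}, we may assume that the graph stays connected. To
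see this, form a connected graph $G^*$ by joining the components of $G$ with
bridges, and skip every deletion that would disconnect $G^*$. Every edge of
$G^*$ outside $G$ is then a bridge of $G^*$. If $u$ and $v$ are connected in
$G$, no such bridge separates them, so every simple $u$-$v$ path of $G^*$ lies
in $G$. Theorem~\ref{thm:msf} provides the connectivity tests in both graphs.
From now on we work in $G^*$.

\paragraph{Data Structures and Update Time.}
We maintain the cores. For each core $K$, we run Theorem~\ref{thm:sssp} with
$\eps=0.01$ on a copy of the graph, from a new source joined by unit edges to
the current vertices of $K$. This takes time $\Ot(n^{2.5})$ in all, and gives
estimates $a_K(u)$ with
\[
\dist(K,u)+1\le a_K(u)\le1.01\,(\dist(K,u)+1).
\]
Each vertex $u$ keeps its estimates in a heap, and so knows
$a(u)=\min_Ka_K(u)$. If there is no nonempty core, then $a(u)=\infty$.

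For each $D\in\{1,2,4,\dots,2n\}$, call $u$ \emph{$D$-far} if
$a(u)>1.01(D+2)$. By (ii), all vertices within distance $D$ of a $D$-far vertex
have degree below $\sqrt n$. Whenever a $D$-far vertex $x$ has no
\emph{$D$-source} within distance $D/9$, we make $x$ a $D$-source forever. We
then maintain an ES-tree of depth $D$ rooted at $x$, in the subgraph induced by
the vertices that are within distance $D$ of $x$ at this moment. Since balls
only shrink, the tree always gives the true distances from $x$ up to $D$. These
distances are stored in an array indexed by $V$, and each vertex keeps a list
of the $D$-sources within distance $D/9$ of it.

Each such subgraph has at most $n^{1.5}$ edges, so its tree costs
$O(n^{1.5}D)$. The $D$-sources are pairwise more than $D/9$ apart, so the balls
of radius $D/18$ around them are disjoint. If there are at least two
$D$-sources, then by connectivity each of these balls has more than $D/18$
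vertices. Hence there are $O(n/D)$ $D$-sources, and the trees cost
$O(n^{2.5})$ for each $D$.

\paragraph{Responding to Queries.}
Given $u\ne v$, let $\est(u,v)$ be the least of the following $O(\log n)$
candidates, each of which is found in constant time:
\begin{itemize}
\item $a_K(u)+a_K(v)+\gamma$, for a core $K$ that attains $a(u)$, provided
that $a(u)<\infty$;
\item for each $D$, the sum $\dist(x,u)+\dist(x,v)$, where $x$ is the first
$D$-source on the list of $u$, provided that $x$ exists and $\dist(x,v)\le D$.
\end{itemize}
Each candidate is an upper bound on the length of a $u$-$v$ walk. For the
first, take the two paths given by Theorem~\ref{thm:sssp}, remove the added
source, and join their ends in $K$ by (iii). For the others, follow the ES-tree
of $x$.

Let $\Delta=\dist(u,v)$, and let $D$ be the power of $2$ with
$9\Delta/8\le D<9\Delta/4$. If $u$ is $D$-far, then $x$ exists and
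$\dist(x,v)\le D/9+\Delta\le D$. The candidate for $D$ is then at most
$\Delta+2D/9\le1.5\Delta$. If $u$ is not $D$-far, then
$a(u)\le1.01(2.25\Delta+2)$ and $a_K(v)\le1.01(a(u)+\Delta)$. The first
candidate is then at most
\[
2.01\,a(u)+1.01\Delta+\gamma\le6\Delta+5+\gamma.
\]

For a path query, we build the walk of the least candidate and erase its loops.
This takes time $O((\Delta+\gamma)\log n)$, and the resulting path has at least
$\Delta$ edges. Theorem~\ref{thm:apsp} follows.

\subsection{Maintaining the Cores: Proof of Theorem~\ref{thm:cores}}

Our cores resemble the robust cores of \cite{BGS21}, which are created by ball
growing \cite{Awe85} and last until their initial ball has scattered. There,
the diameter is certified by an embedded expander. Here it is certified by a
core of a smaller instance, in a recursion in the spirit of sparsification
\cite{EGIN97}. Splitting the vertices into fixed groups, and treating the edges
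at each group separately, also underlies the dynamic spanner of \cite{BSS22}.

For a block $X$, call $v\in V$ \emph{$X$-dense} if
$|N(v)\cap X|\ge|X|/\sqrt n$. For every block $X$ we maintain subsets of $X$,
called \emph{$X$-cores}, that never gain vertices and satisfy the invariant
\begin{center}
every $X$-dense vertex has a neighbor in some $X$-core.
\end{center}
The cores of the theorem are the $V$-cores, for which the invariant is (ii). If
$|X|=1$, then $X$ itself is the only $X$-core, and it never changes.

\paragraph{The Algorithm.}
Fix a block $X$ with $|X|\ge2$, and call the cores of its two halves
\emph{subcores}. An $X$-dense vertex is dense for one of the halves, so it has
a neighbor in a subcore.

Let $G_X$ consist of $X$ and the edges with at least one endpoint in $X$. Let
$B(S,r)$ be the set of vertices \emph{of $X$} within distance $r$ of $S$ in
$G_X$, where $S$ is a vertex or a set of vertices. For each subcore we maintain
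an ES-tree in $G_X$ of depth $4\log n+2$ rooted at it.

Every $X$-core $K$ has a \emph{radius} $r\le2\log n$ and an \emph{anchor}
$U\subseteq X$, both fixed at its creation. A subcore $W$ is a \emph{witness}
for $K$ if $|B(W,r+2)\cap U|>|U|/2$. We process the blocks in increasing order
of size: all blocks at the start, and after a deletion those that contain an
endpoint of the deleted edge. Processing $X$ means updating its ES-trees and
then taking two steps.

\begin{enumerate}
\item \emph{Prune.} For each nonempty $X$-core $K$, choose a witness $W$ and
replace $K$ by $K\cap B(W,2r+2)$. If there is no witness, make $K$ empty.
\item \emph{Create.} While some $X$-dense vertex $v$ has no neighbor in an
$X$-core, find the least even $r\ge2$ with $|B(v,r+1)|\le2|B(v,r-1)|$. Create
the core $K=N(v)\cap X$ with radius $r$ and anchor $U=B(v,r-1)$, and prune it.
\end{enumerate}

In Step~2 we have $r\le2\log n$, since the size of a nonempty ball cannot more
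than double $\log n$ times. At the creation of $K$, every $y\in K$ satisfies
$B(v,r-1)\subseteq B(y,r)\subseteq B(v,r+1)$, and so
\begin{equation}\label{eq:birth}
U\subseteq B(y,r)\qquad\text{and}\qquad|B(y,r)|\le2|U|.
\end{equation}

\begin{lemma}\label{lem:stay}
If $y\in K$ has an $X$-dense neighbor and $|B(y,r)\cap U|>|U|/2$, then pruning
does not remove $y$ from $K$.
\end{lemma}

\begin{proof}
The $X$-dense neighbor of $y$ has a neighbor in some subcore $W'$. Both edges
lie in $G_X$, so $B(y,r)\subseteq B(W',r+2)$, and $W'$ is a witness. Hence the
algorithm does choose some witness $W$. The sets $B(W,r+2)$ and $B(y,r)$ each
contain more than half of $U$, so they intersect. Thus $y\in B(W,2r+2)$.
\end{proof}

By \eqref{eq:birth} and Lemma~\ref{lem:stay}, a new core loses nothing when it
is first pruned. So Step~2 terminates and restores the invariant.

\paragraph{Bounding the Number of Cores.}
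A new $X$-core has at least $|X|/\sqrt n$ vertices. The next lemma therefore
shows that at most $\kappa=O(\sqrt n\log^2n)$ $X$-cores are ever created, which
gives (i).

\begin{lemma}\label{lem:join}
Every $y\in X$ joins $O(\log^2n)$ $X$-cores in total.
\end{lemma}

\begin{proof}
A new $X$-core is disjoint from the existing ones, so $y$ lies in at most one
at a time. Suppose that $y$ leaves a core with radius $r$ and anchor $U$, and
later joins a core created for a vertex $v'$. Since edges are only deleted,
$v'$ was already an $X$-dense neighbor of $y$ when $y$ left. By
Lemma~\ref{lem:stay}, $|B(y,r)\cap U|\le|U|/2$ held at that time. By
\eqref{eq:birth}, the ball $B(y,r)$ lost at least a quarter of its vertices
while $y$ was in the core.

This ball never grows and always contains $y$. So the event occurs $O(\log n)$
times for each of the $\log n$ possible radii.
\end{proof}

\paragraph{Responding to Queries.}
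Let $y$ and $y'$ lie in an $X$-core whose chosen witness is $W$. The ES-tree of
$W$ gives paths of length at most $4\log n+2$ from $y$ and $y'$ to two vertices
of $W$. We connect those two vertices recursively. After $\log n$ levels we
reach a block of size one, where the two vertices coincide. This proves (iii).

\paragraph{Total Update Time.}
Let $m_X$ be $|X|$ plus the initial number of edges of $G_X$. The ES-trees of
the at most $2\kappa$ subcores, and one breadth-first search per created core,
take time $\Ot(\kappa m_X)$. To detect when Step~2 applies, each vertex of
$G_X$ counts its neighbors in $X$ and its neighbors in $X$-cores. By
Lemma~\ref{lem:join}, these counters cost $\Ot(m_X)$.

To choose witnesses, a core $K$ goes through the subcores in order of creation,
and stays with each one for as long as it is a witness. The set $B(W,r+2)$ only
shrinks, so a rejected subcore $W$ never has to be reconsidered. On reaching
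$W$, the core spends time $O(|X|)$ to compute $|B(W,r+2)\cap U|$ and to list
its own vertices outside $B(W,2r+2)$. Afterwards it updates this information in
constant time whenever the ES-tree of $W$ increases the distance of a vertex of
$X$. Thus each pair $(K,W)$ costs $O(|X|\log n)$.

Altogether, the block $X$ costs $\Ot(\kappa m_X+\kappa^2|X|)$. Since
$\sum_Xm_X=O(n^2\log n)$ and $\sum_X|X|=O(n\log n)$, the total update time is
$\Ot(n^{2.5})$. This completes the proof of Theorem~\ref{thm:cores}.

\begin{thebibliography}{CLMW26}
\small

\bibitem[AC13]{AC13}
I.~Abraham and S.~Chechik. Dynamic decremental approximate distance oracles
with $(1+\epsilon,2)$ stretch. arXiv:1307.1516, 2013.

\bibitem[Awe85]{Awe85}
B.~Awerbuch. Complexity of network synchronization. \emph{J. ACM} 32(4), 1985.

\bibitem[BC16]{BC16}
A.~Bernstein and S.~Chechik. Deterministic decremental single source shortest
paths: beyond the $O(mn)$ bound. In \emph{STOC}, 2016.

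\bibitem[Ber17]{Ber17}
A.~Bernstein. Deterministic partially dynamic single source shortest paths in
weighted graphs. In \emph{ICALP}, 2017. arXiv:1705.10097.

\bibitem[BFN22]{BFN22}
J.~van den Brand, S.~Forster, and Y.~Nazari. Fast deterministic fully dynamic
distance approximation. In \emph{FOCS}, 2022. arXiv:2111.03361.

\bibitem[BGS21]{BGS21}
A.~Bernstein, M.~Probst Gutenberg, and T.~Saranurak. Deterministic decremental
SSSP and approximate min-cost flow in almost-linear time. In \emph{FOCS}, 2021.
arXiv:2101.07149.

\bibitem[BS80]{BS80}
J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I:
static-to-dynamic transformation. \emph{J. Algorithms} 1(4), 1980.

\bibitem[BSS22]{BSS22}
S.~Bhattacharya, T.~Saranurak, and P.~Sukprasert. Simple dynamic spanners with
near-optimal recourse against an adaptive adversary. In \emph{ESA}, 2022.

\bibitem[Chu21]{Chu21}
J.~Chuzhoy. Decremental all-pairs shortest paths in deterministic near-linear
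time. In \emph{STOC}, 2021. arXiv:2109.05621.

\bibitem[CK19]{CK19}
J.~Chuzhoy and S.~Khanna. A new algorithm for decremental single-source
shortest paths with applications to vertex-capacitated flow and cut problems.
In \emph{STOC}, 2019. arXiv:1905.11512.

\bibitem[CLMW26]{CLMW26}
B.~Cui, H.~Li, X.~Miao, and H.~Wang. Partially dynamic single-source shortest
paths in almost-linear time. arXiv:2610.07468, 2026.

\bibitem[CS21]{CS21}
J.~Chuzhoy and T.~Saranurak. Deterministic algorithms for decremental shortest
paths via layered core decomposition. In \emph{SODA}, 2021. arXiv:2009.08479.

\bibitem[EGIN97]{EGIN97}
D.~Eppstein, Z.~Galil, G.~F. Italiano, and A.~Nissenzweig. Sparsification: a
technique for speeding up dynamic graph algorithms. \emph{J. ACM} 44(5), 1997.

\bibitem[ES73]{ES73}
P.~Erd\H{o}s and J.~L. Selfridge. On a combinatorial game. \emph{J. Combin.
Theory Ser. A} 14(3), 1973.

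\bibitem[ES81]{ES81}
S.~Even and Y.~Shiloach. An on-line edge-deletion problem. \emph{J. ACM}
28(1), 1981.

\bibitem[GW20]{GW20}
M.~Probst Gutenberg and C.~Wulff-Nilsen. Deterministic algorithms for
decremental approximate shortest paths: faster and simpler. In \emph{SODA},
2020. arXiv:2001.10809.

\bibitem[HKN16]{HKN16}
M.~Henzinger, S.~Krinninger, and D.~Nanongkai. Dynamic approximate all-pairs
shortest paths: breaking the $O(mn)$ barrier and derandomization. \emph{SIAM J.
Comput.} 45(3), 2016.

\bibitem[HLS24]{HLS24}
B.~Haeupler, Y.~Long, and T.~Saranurak. Dynamic deterministic
constant-approximate distance oracles with $n^{\epsilon}$ worst-case update
time. In \emph{FOCS}, 2024.

\bibitem[HLT01]{HLT01}
J.~Holm, K.~de Lichtenberg, and M.~Thorup. Poly-logarithmic deterministic
fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and
biconnectivity. \emph{J. ACM} 48(4), 2001.

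\bibitem[Joh74]{Joh74}
D.~S. Johnson. Approximation algorithms for combinatorial problems. \emph{J.
Comput. Syst. Sci.} 9(3), 1974.

\bibitem[KMG24]{KMG24}
R.~Kyng, S.~Meierhans, and M.~Probst Gutenberg. A dynamic shortest paths
toolbox: low-congestion vertex sparsifiers and their applications. In
\emph{STOC}, 2024. arXiv:2311.06402.

\bibitem[ST83]{ST83}
D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J.
Comput. Syst. Sci.} 26(3), 1983.

\end{thebibliography}
\end{document}
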